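\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amscd}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Collapsing and the Schwarz lemma]{Finite time collapsing on K\"ahler threefolds via the Schwarz lemma}
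\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tosatti and Zhang proved that a compact K\"ahler threefold on which the K\"ahler-Ricci flow collapses in finite time carries a Fano fibration, and that the flow shrinks to a point exactly when it starts in a positive multiple of the first Chern class. We give a simpler proof, which uses neither a uniruledness criterion nor the K\"ahler minimal model program. When there is a nonzero holomorphic two-form, two applications of the maximum principle produce the fibers as the leaves of its kernel.
\end{abstract}
\maketitle

\section{Introduction}
A {\em Fano fibration} on a compact connected K\"ahler manifold $X$ of dimension $n$ is a holomorphic surjection $f:X\to Y$ with connected fibers, onto a normal compact K\"ahler space of dimension less than $n$, for which $-K_X$ is $f$-ample. The constant map on a Fano manifold is one example, and a conic bundle over a K\"ahler surface is another.

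These fibrations describe one way in which the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\de}{\de t}\omega(t)=-\Ric(\omega(t)),\qquad \omega(0)=\omega_0,
\end{equation}
can become singular. Here $\Ric(\omega)=-\ddbar\log\det g$ represents $2\pi c_1(X)$. Suppose that the maximal existence time $T$ is finite. One speaks of {\em finite time collapsing} if the volume of $(X,\omega(t))$ tends to zero as $t\to T$, and of {\em finite time extinction} if the diameter does. Tosatti and Y. Zhang \cite{TZ} studied three conjectures about these phenomena.

\begin{conjecture}\label{cflow}
The manifold $X$ has a Fano fibration if and only if \eqref{krf} collapses in finite time for some $\omega_0$. For each such $\omega_0$ there are a Fano fibration $f:X\to Y$ and a K\"ahler metric $\omega_Y$ on $Y$ with
$$[\omega_0]=2\pi Tc_1(X)+f^*[\omega_Y].$$
\end{conjecture}

The second is a cohomological form of the first. Let us call $[\alpha]\in H^{1,1}(X,\RR)$ a {\em collapsing class} if it is nef (a limit of K\"ahler classes), $\int_X\alpha^n=0$, and $[\alpha]+\lambda c_1(X)$ is K\"ahler for some $\lambda>0$.

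\begin{conjecture}\label{cclass}
The manifold $X$ has a Fano fibration if and only if it has a collapsing class. For each collapsing class $[\alpha]$ there are a Fano fibration $f:X\to Y$ and a K\"ahler metric $\omega_Y$ on $Y$ with $[\alpha]=f^*[\omega_Y]$.
\end{conjecture}

The third goes back to Tian \cite{Ti}. Its ``if'' part follows from Perelman's diameter bound \cite{ST}, and Song \cite{So} settled the case of a rational initial class.

\begin{conjecture}\label{cext}
A solution of \eqref{krf} with $T<\infty$ has finite time extinction if and only if $[\omega_0]=\lambda c_1(X)$ for some $\lambda>0$.
\end{conjecture}

The purpose of this note is to give a simpler proof of the main theorem of \cite{TZ}.

\begin{theorem}[Tosatti-Zhang]\label{main}
Conjectures \ref{cflow}, \ref{cclass} and \ref{cext} are true in dimensions $n\leq 3$.
\end{theorem}

If $H^{2,0}(X)=0$, the fibration comes from the classical base-point-free theorem. The difficulty lies with threefolds that carry a holomorphic two-form $\sigma\neq0$. For these, the proof in \cite{TZ} obtains rational curves from Brunella's uniruledness theorem \cite{Br} and passes to the MRC fibration \cite{Ca}. It shows that $[\alpha]$ vanishes on the general fiber by means of \cite[Lemma 3.3]{HP}, which rests on P\u aun's positivity theorem for relative adjoint classes \cite{Pa}. It then applies the base-point-free theorem of H\"oring and Peternell \cite[Theorem 1.4]{HP}, and descends $[\alpha]$ to a K\"ahler class with the help of the Collins-Tosatti theorem on null loci \cite{CT}.

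Later work is more general and uses more machinery. Further base-point-free theorems on threefolds are in \cite{Ho, DH}. In all dimensions, Conjecture \ref{cext} was proved by J. Zhang \cite{Zh}, and all three conjectures by Hacon and Xie \cite{HX}. Both papers combine the MRC fibration with a minimal model program, a canonical bundle formula, and Ou's extension \cite{Ou} of Brunella's theorem (of which \cite{LSWZ} gives another proof).

We obtain the rational curves, and the vanishing of $[\alpha]$ on them, directly from the hypothesis. A collapsing class provides K\"ahler metrics $\omega_\ve$ with $\Ric(\omega_\ve)\geq\omega-\omega_\ve$, for a fixed K\"ahler metric $\omega$, whose volume forms tend to zero. The Bochner formula bounds $|\sigma|_{\omega_\ve}$. Dividing the volume form by $\sigma\wedge\ov\sigma$ then gives complete metrics on the leaves of $\ker\sigma$, which obey the same curvature inequality and tend to zero. By the Schwarz lemma this is possible only if the leaves lie in rational curves. This argument (Lemma \ref{bochner} to Proposition \ref{leaf}) takes about two pages, and it replaces the theorems of Brunella and P\u aun together with the MRC fibration.

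The idea of studying the leaves of $\ker\sigma$ is taken from \cite{Br}, where the main tool is the plurisubharmonic variation of their Poincar\'e metrics. Here we work on one leaf at a time. The metrics $\omega_\ve$ are those of the continuity method of \cite{LT, WY}, and a maximum principle for one-forms was used to study extinction in \cite{IK}.

To pass from one rational curve to the map $f$ we follow the outline of \cite{HP} and \cite{TZ}: take the surface that parametrizes the deformations of the curve, contract some curves on it, and check that the resulting singularities are rational. We prove each of these steps, so no result of \cite{TZ}, \cite{HP} or \cite{CT} is assumed. This completes Section \ref{sectvol}. Section \ref{sectext} treats extinction by a shortened form of the arguments in \cite{So, TZ, Zh}. The general theorems on which we rely are recalled where they are used.

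\section{Finite time collapsing}\label{sectvol}
The goal of this section is the part of Theorem \ref{main} concerning Conjectures \ref{cflow} and \ref{cclass}. We begin with some standard reductions, also made in \cite{TZ}, which are valid in every dimension.

A K\"ahler metric on a complex space is given locally by $\ddbar$ of a smooth strictly plurisubharmonic function in an embedding into $\CC^N$. For a proper map $f:X\to Y$, a line bundle is $f$-ample if, locally over $Y$, sections of a positive power define an embedding $f^{-1}(U)\hookrightarrow U\times\PP^N$. It is equivalent to ask that it be ample on every fiber \cite[\S 1]{Na}. If such a bundle exists, $f$ is called projective. We write $\Delta=\mathrm{tr}\,\ddbar$ for the Laplacian of a K\"ahler metric.

\begin{lemma}\label{relample}
Let $f:X\to Y$ be a holomorphic map to a compact K\"ahler space. Then $-K_X$ is $f$-ample if and only if $c_1(X)+f^*[\omega_Y]$ is a K\"ahler class for some K\"ahler metric $\omega_Y$ on $Y$.
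\end{lemma}
\begin{proof}
If this class is K\"ahler, then $-K_X$ has a metric whose curvature is positive on every fiber, so it is ample on every fiber by the Kodaira-Grauert embedding theorem \cite{Gr}. Conversely, glue the Fubini-Study weights of the local embeddings with a partition of unity pulled back from $Y$. This gives a form $\theta\in c_1(X)$ that is positive on $\ker df$, since the derivatives of the partition of unity vanish in those directions. For any K\"ahler metric $\omega_Y$, the form $f^*\omega_Y$ is semipositive with kernel $\ker df$. By compactness, $\theta+Af^*\omega_Y>0$ for large $A$.
\end{proof}

\begin{lemma}\label{equiv}
The collapsing classes are exactly the limits $[\omega_0]-2\pi Tc_1(X)$ of the solutions of \eqref{krf} that collapse in finite time. Hence Conjectures \ref{cflow} and \ref{cclass} are equivalent.
\end{lemma}
\begin{proof}
The flow exists for exactly as long as $[\omega(t)]=[\omega_0]-2\pi tc_1(X)$ is a K\"ahler class \cite{TiZ}. The limit of a collapsing solution is therefore a collapsing class, with $\lambda=2\pi T$. Given a collapsing class $[\alpha]$, start the flow in $[\alpha]+\lambda c_1(X)$. Then $[\omega(t)]$ runs along the segment from $[\omega_0]$ to $[\alpha]$. Every point of this segment is K\"ahler except the last, where the volume is zero.
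\end{proof}

By Lemma \ref{relample}, a Fano fibration gives a collapsing class $f^*[\omega_Y]$. It remains to show that every collapsing class is {\em semiample}, meaning that $[\alpha]=f^*[\omega_Y]$ for a holomorphic surjection $f$ with connected fibers onto a normal compact K\"ahler space $(Y,\omega_Y)$. Such a map is automatically a Fano fibration: $\dim Y<n$ because $\int_X\alpha^n=0$, and $-K_X$ is $f$-ample by Lemma \ref{relample}.

\begin{proposition}\label{proj}
If $H^{2,0}(X)=0$, then every collapsing class is semiample.
\end{proposition}
\begin{proof}
In this case $X$ is projective by Kodaira's theorem, and every real $(1,1)$ class is the class of an $\RR$-divisor. Thus $[\alpha]/\lambda=c_1(D)$ with $D$ nef and $D-K_X$ ample. The base-point-free theorem \cite[Theorem 3.9.1]{BCHM} says that such a $D$ is $\RR$-linearly equivalent to the pullback of an ample $\RR$-divisor by a morphism to a projective variety. Take the Stein factorization of this morphism.
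\end{proof}

For the rest of the section we fix a collapsing class $[\alpha]$ and assume that $X$ has a holomorphic two-form $\sigma\neq0$. Rescale $[\alpha]$ so that $\lambda=2\pi$, choose a K\"ahler metric $\omega\in[\alpha]+2\pi c_1(X)$, and take $\alpha=\omega-\Ric(\omega)$ as representative. Rescale $\sigma$ so that $|\sigma|_\omega\leq1$. Our convention is that $|\sigma|^2=\sum_{i<j}|\sigma_{ij}|^2$ if $\sigma=\sum_{i<j}\sigma_{ij}e^i\wedge e^j$ in a unitary coframe.

For $0<\ve\leq1$ the class $[\alpha+\ve\omega]$ is K\"ahler. By the theorem of Aubin and Yau \cite{Au, Y3} there is a smooth function $\vp_\ve$ with
\begin{equation}\label{ma}
\omega_\ve:=\alpha+\ve\omega+\ddbar\vp_\ve>0,\qquad \omega_\ve^n=e^{\vp_\ve}\omega^n,
\end{equation}
and consequently
\begin{equation}\label{ric}
\Ric(\omega_\ve)=(1+\ve)\omega-\omega_\ve.
\end{equation}

\begin{lemma}\label{bochner}
We have $\sup_X\vp_\ve\to-\infty$ as $\ve\to0$, and $|\sigma|^2_{\omega_\ve}\leq\binom n2$ on $X$.
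\end{lemma}
\begin{proof}
By \eqref{ma}, $\Delta_\omega\vp_\ve$ is bounded below independently of $\ve$. Green's formula and Jensen's inequality give
$$\sup_X\vp_\ve\leq C+\frac{\int_X\vp_\ve\,\omega^n}{\int_X\omega^n}\leq C+\log\frac{\int_X(\alpha+\ve\omega)^n}{\int_X\omega^n}\longrightarrow-\infty.$$

At a given point choose an $\omega_\ve$-unitary coframe in which $\omega$ is diagonal, with eigenvalues $\mu_i>0$. From $|\sigma|_\omega\leq1$ we get $2|\sigma_{ij}|\leq2\sqrt{\mu_i\mu_j}\leq\mu_i+\mu_j$. By \eqref{ric}, $\Ric(\omega_\ve)$ is diagonal too, with eigenvalues $r_i\geq\mu_i-1$. The Bochner formula now reads
\[\begin{split}
\Delta_{\omega_\ve}|\sigma|^2_{\omega_\ve}&=|\nabla\sigma|_{\omega_\ve}^2+\sum_{i<j}(r_i+r_j)|\sigma_{ij}|^2\\
&\geq\sum_{i<j}2(|\sigma_{ij}|-1)|\sigma_{ij}|^2\geq|\sigma|^2_{\omega_\ve}-\binom n2,
\end{split}\]
where we used $2(x-1)x^2-(x^2-1)=(x-1)^2(2x+1)\geq0$ for $x\geq0$. Evaluate at a maximum point of $|\sigma|^2_{\omega_\ve}$.
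\end{proof}

\begin{corollary}\label{two}
Conjecture \ref{cclass} is true for $n\leq2$. If $n=3$ and $\sigma\neq0$ as above, then $\int_X\alpha^2\wedge\omega>0$.
\end{corollary}
\begin{proof}
Since $n(n-1)\,\sigma\wedge\ov\sigma\wedge\omega_\ve^{n-2}=|\sigma|^2_{\omega_\ve}\omega_\ve^n$ and $\sigma$ is closed, Lemma \ref{bochner} gives
$$2\int_X\sigma\wedge\ov\sigma\wedge(\alpha+\ve\omega)^{n-2}\leq\int_X(\alpha+\ve\omega)^n.$$
For $n=2$ this is absurd when $\ve$ is small, so Proposition \ref{proj} covers all cases with $n\leq2$. For $n=3$ the left side is at least $2\ve\int_X\sigma\wedge\ov\sigma\wedge\omega$, because $[\alpha]$ is nef, and the right side is $3\ve\int_X\alpha^2\wedge\omega+O(\ve^2)$.
\end{proof}

The next lemma is an application of Yau's Schwarz lemma \cite{Y2} with a twisting form.

\begin{lemma}\label{schwarz}
Let $\Sigma$ be a noncompact simply connected Riemann surface with a positive $(1,1)$ form $\omega$. Suppose that $\gamma_\ve$ are complete K\"ahler metrics on $\Sigma$, tending to zero pointwise as $\ve\to0$, with $\Ric(\gamma_\ve)\geq\omega-\gamma_\ve$. Then $\Sigma\cong\CC$ and $\int_\Sigma\omega\leq4\pi$.
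\end{lemma}
\begin{proof}
If the conclusion fails, then $\Sigma$ has a K\"ahler metric $h$ with
$$\Ric(h)\leq\omega-h.$$
Indeed, on the disc we take the Poincar\'e metric. If $\Sigma=\CC$ and $\int_\Sigma\omega>4\pi$, choose a smooth compactly supported form $\omega'\leq\omega$ with $\int\omega'>4\pi$, and a positive form $\eta$ on $\PP^1$ with $\int(\omega'-\eta)=4\pi$. Solving a Poisson equation gives a metric $h$ on $\PP^1$ with $\Ric(h)=\omega'-\eta$, and we scale it so that $h\leq\eta$.

The ratio $w=h/\gamma_\ve$ satisfies $\ddbar\log w=\Ric(\gamma_\ve)-\Ric(h)\geq h-\gamma_\ve$. Hence $\Delta w\geq w(w-1)$ with respect to $\gamma_\ve$. In terms of $v=(1+w)^{-1/2}\in(0,1)$ this says
$$\frac{w(w-1)}{(1+w)^2}\leq6|\de v|^2-2v\Delta v.$$
As $\gamma_\ve$ is complete with curvature bounded below, the Omori-Yau maximum principle \cite{Y1} gives a sequence of points along which $v\to\inf v$, $|\de v|\to0$ and $\liminf\Delta v\geq0$. It follows that $\sup w\leq1$. So $h\leq\gamma_\ve$ for every $\ve$, contradicting $\gamma_\ve\to0$.
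\end{proof}

From now on $n=3$. On $X^\circ=\{\sigma\neq0\}$ the kernel of $\sigma$ is a holomorphic line subbundle of the tangent bundle, and so defines a foliation by Riemann surfaces.

\begin{proposition}\label{leaf}
Some leaf $F\subset X^\circ$ is a smooth compact rational curve with trivial normal bundle and $\int_F\alpha=0$.
\end{proposition}
\begin{proof}
On an arbitrary leaf $L$ consider the metrics
$$\gamma=\frac{3\,\omega|_L}{|\sigma|^2_\omega},\qquad\gamma_\ve=\frac{3\,\omega_\ve|_L}{|\sigma|^2_{\omega_\ve}}.$$
In local coordinates in which $\de/\de z_3$ spans $\ker\sigma$, we have $\sigma=a\,dz_1\wedge dz_2$ with $a$ holomorphic and nowhere zero. For any Hermitian metric $g$, Cramer's rule gives $|\sigma|_g^2=|a|^2g_{3\ov3}/\det g$, that is,
$$\frac{g_{3\ov3}}{|\sigma|_g^2}=\frac{\det g}{|a|^2}.$$
Thus $\gamma_\ve=e^{\vp_\ve}\gamma$ and $\Ric(\gamma_\ve)=\Ric(\omega_\ve)|_L$. Lemma \ref{bochner} and \eqref{ric} now show that
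\begin{equation}\label{leafmetric}
\omega_\ve|_L\leq\gamma_\ve=e^{\vp_\ve}\gamma\longrightarrow0,\qquad\Ric(\gamma_\ve)\geq\omega|_L-\gamma_\ve.
\end{equation}

These metrics are complete. In fact $|\sigma|_\omega$ is Lipschitz on $X$, so the proper function $\log|\sigma|_\omega$ on $X^\circ$ has bounded gradient for the Hermitian metric $|\sigma|_\omega^{-2}\omega$, which is therefore complete. A path of finite $\gamma$-length in $L$ then converges in $X^\circ$. It eventually stays in one foliation chart, hence in one plaque, and so converges in $L$. Thus $\gamma$ is complete, and so is $\gamma_\ve$ because $\vp_\ve$ is bounded.

By Lemma \ref{schwarz}, the universal cover of $L$ is either $\PP^1$, or $\CC$ with finite $\omega$-area. A holomorphic map $\CC\to X$ of finite area extends to $\PP^1$, since its graph has finite area in $\PP^1\times X$ and so has analytic closure by Bishop's theorem \cite{Bi}. For every $x\in X^\circ$, the universal covering of the leaf through $x$ therefore gives a holomorphic map $u_x:\PP^1\to X$, tangent to $\ker\sigma$, with $u_x(0)=x$.

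We finish with the usual argument that a rational curve through a general point is free. The holomorphic maps $\PP^1\to X$, with the compact-open topology, form a second countable complex space \cite{Do}, hence a countable union of manifolds. By Sard's theorem some $x\in X^\circ$ is a regular value of $u\mapsto u(0)$ on each of these manifolds. Every vector of $T_xX$ is then the value at $0$ of a holomorphic section of $u_x^*T_X$. Choose sections $s_1,s_2$ with $\sigma(s_1,s_2)\neq0$ at $0$. This holomorphic function on $\PP^1$ is constant, so $u_x$ maps all of $\PP^1$ into $X^\circ$, and hence into the leaf $F$ through $x$. It follows that $F\cong\PP^1$ and that the covering $u_x$ is an isomorphism onto $F$. The sections $s_1,s_2$ trivialize the normal bundle. Finally $\int_F\alpha=\lim\int_F\omega_\ve=0$ by \eqref{leafmetric}.
\end{proof}

Next we descend $[\alpha]$ to the surface that parametrizes the deformations of $F$.

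\begin{lemma}\label{family}
There are a compact K\"ahler manifold $\Gamma$, a modification $p:\Gamma\to X$, a projective surjection $q:\Gamma\to Z$ with connected fibers onto a smooth compact K\"ahler surface, and a class $\beta\in H^{1,1}(Z,\RR)$ with $p^*[\alpha]=q^*\beta$. Moreover, for every K\"ahler class $\eta$ and every curve $C$ on $Z$,
\begin{equation}\label{beta}
\beta^2>0,\qquad\beta\cdot\eta>0,\qquad\beta\cdot C\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Since $F$ has trivial normal bundle, the Douady space of $X$ is smooth of dimension two at $[F]$. Its irreducible components are compact because $X$ is compact K\"ahler \cite{Fu}. Let $Z$ be a resolution of the component through $[F]$, let $(F_z)_{z\in Z}$ be the induced flat family of curves, and let $\Gamma_0\subset Z\times X$ be its reduced total space, which is irreducible by flatness. Each $F_z$ is homologous to $F$ and $[\alpha]$ is nef, so
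\begin{equation}\label{null}
\text{$[\alpha]$ has degree zero on every component of every $F_z$.}
\end{equation}
In particular $2\pi c_1(X)=[\omega]-[\alpha]$ is positive on these components, and $\Gamma_0\to Z$ is projective.

Over a dense Zariski open set $Z^\circ$, the $F_z$ are distinct smooth rational curves in $X^\circ$ with trivial normal bundle $N$. The map $T_{F_z}=\OO(2)\to N^*$ given by contraction with $\sigma$ must vanish, so these curves are leaves, and hence disjoint. Therefore $\Gamma_0\to X$ is bimeromorphic. The smooth surface $Z$ is then a meromorphic image of $X$, so it is K\"ahler \cite{Fu2}. Let $\Gamma\to\Gamma_0$ be a projective resolution that is an isomorphism over $Z^\circ$, and let $p,q$ be the projections. Then $\Gamma$ is K\"ahler, and $q$ is projective with connected fibers.

As $p^*[\alpha]$ is nef, it contains a closed positive current $\Theta$. By adjunction $\int_F\omega=4\pi$, and we set
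$$S=\frac1{4\pi}\,q_*(\Theta\wedge p^*\omega),$$
a closed positive $(1,1)$ current on $Z$. Over a small ball $U\subset Z^\circ$ we have $q^{-1}(U)\cong U\times\PP^1$. By \eqref{null}, $\Theta$ has a plurisubharmonic potential on this set, and the potential is constant on the fibers. Hence $\Theta=q^*S$ over $Z^\circ$, where $q^*S$ is defined on all of $\Gamma$ by pulling back local potentials. A closed $(1,1)$ current of order zero supported on a proper analytic subset is a linear combination of divisors \cite[III.2.14]{De2}. So, with $\beta=[S]$,
\begin{equation}\label{vert}
p^*[\alpha]=q^*\beta+[V]
\end{equation}
for an $\RR$-divisor $V$ lying over $Z\setminus Z^\circ$. By \eqref{null}, $V$ has degree zero on all curves in fibers of $q$.

We remove $V$ by the argument of Zariski's lemma. For each irreducible curve $B\subset Z\setminus Z^\circ$, move a real multiple of $q^*B$ from $V$ to $q^*\beta$, so that the smallest coefficient in $V$ of a prime divisor mapping onto $B$ is zero. Then all these coefficients are zero. Otherwise the fiber over a general point of $B$, which is a connected curve near which $V$ is effective, would have a component that meets $\mathrm{Supp}\,V$ without lying in it, and $V$ would have positive degree on that component.

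Now every component $D$ of $V$ lies over a point $z$, and $p(D)\subset F_z$. So $p^*[\alpha]$ and all classes pulled back from $Z$ restrict to zero in $H^2(D,\RR)$, and by \eqref{vert} so does $[V]$. For K\"ahler classes $\kappa$ on $\Gamma$ and $\eta$ on $Z$ we obtain
$$V^2\cdot\kappa=V\cdot q^*\eta\cdot\kappa=0,\qquad(q^*\eta)^2\cdot\kappa>0,$$
and the Hodge index theorem gives $[V]=0$.

Finally, $4\pi\,\beta\cdot\xi=p^*[\alpha]\cdot p^*[\omega]\cdot q^*\xi$ for every $\xi\in H^{1,1}(Z,\RR)$. Taking $\xi=\beta$ gives $\beta^2>0$ by Corollary \ref{two}. Taking $\xi=[C]$ or $\xi=\eta$ gives a nonnegative number, and $\beta\cdot\eta\neq0$ by the Hodge index theorem.
\end{proof}

The following lemma concerns surfaces only. Call an irreducible curve $C\subset Z$ {\em null} if $\beta\cdot C=0$.

\begin{lemma}\label{surface}
Let $\beta$ be a real $(1,1)$ class satisfying \eqref{beta} on a smooth compact K\"ahler surface $Z$. There is a projective modification $\nu:Z\to Y$ onto a normal surface that contracts exactly the null curves. If $R^1\nu_*\OO_Z=0$, then $\beta=\nu^*[\omega_Y]$ for a K\"ahler metric $\omega_Y$ on $Y$.
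\end{lemma}
\begin{proof}
The intersection form is negative definite on $\beta^\perp$. The classes of the null curves are linearly independent: a relation would equate the classes of two effective $\RR$-divisors with no common component, and this class would have nonnegative square, hence be zero. So there are finitely many null curves and their intersection matrix is negative definite. By Grauert's criterion \cite{Gr}, such a configuration can be contracted to points of a normal surface, which gives $\nu$. Negative definiteness also gives an effective divisor $E$, whose support is the union of the null curves, with $E\cdot C<0$ for each of them. Then $-E$ is $\nu$-ample.

We claim that $\beta-\delta[E]$ is K\"ahler for small $\delta>0$. By the criterion of Buchdahl and Lamari \cite{Bu, La}, a real $(1,1)$ class on $Z$ is K\"ahler if it has positive square and pairs positively with a K\"ahler class and with every irreducible curve. Only the last condition needs proof. By the Hodge index theorem, $\|\xi\|^2=2(\beta\cdot\xi)^2/\beta^2-\xi^2$ defines a norm. If $C$ is irreducible and $\beta\cdot C\leq\delta E\cdot C$, the adjunction inequality $-C^2\leq K_Z\cdot C+2$ gives
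$$\|C\|^2\leq2\delta^2(E\cdot C)^2/\beta^2+K_Z\cdot C+2.$$
This bounds $\|C\|$ uniformly for small $\delta$, which leaves finitely many classes of curves to check. On each of them, null or not, $\beta-\delta[E]$ is positive once $\delta$ is small enough. This proves the claim.

Thus $\beta$ contains a current $\omega_Z+\delta[E]$ with $\omega_Z$ a K\"ahler form. Let $U\subset\CC^N$ be a small Stein neighborhood in $Y$ of a point $y\in\nu(E)$. The class $\beta$ vanishes in $H^2(\nu^{-1}(y),\RR)$, and so in $H^2(\nu^{-1}(U),\RR)$ if $U$ is small. If $R^1\nu_*\OO_Z=0$, then also $H^1(\nu^{-1}(U),\OO)=0$, and hence $\omega_Z+\delta[E]=\ddbar v$ on $\nu^{-1}(U)$. As a function on $U\setminus\{y\}$, $v$ is smooth and strictly plurisubharmonic, and it tends to $-\infty$ at $y$. After shrinking $U$, for large $M$ the regularized maximum $\tilde v$ of $v$ and $|z|^2-M$ equals $v$ outside a compact subset of $U$ and equals $|z|^2-M$ near $y$. The forms $\ddbar\tilde v$, one for each $y$, glue with $\omega_Z$ to a K\"ahler metric $\omega_Y$. Since each $\tilde v-v$ has compact support, $\nu^*\omega_Y$ lies in $\beta$.
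\end{proof}

\begin{theorem}\label{three}
Conjecture \ref{cclass} is true for $n=3$.
\end{theorem}
\begin{proof}
By Proposition \ref{proj} we may assume that $\sigma\neq0$ exists. Take $p,q,\beta,\nu$ from Lemmas \ref{family} and \ref{surface}, put $\rho=\nu\circ q$, and fix a K\"ahler class $\kappa$ on $\Gamma$. Let $W$ be an irreducible component of a fiber of $p$. If $d=\dim q(W)$ is positive, then
$$0=(p^*[\alpha])^d\cdot\kappa^{\dim W-d}\cdot W=(q^*\beta)^d\cdot\kappa^{\dim W-d}\cdot W,$$
and the right side is a positive multiple of $\beta^d\cdot q(W)$. As $\beta^2>0$, the set $q(W)$ is a point or a null curve. So $\rho$ is constant on the fibers of $p$, which are connected. It descends to a continuous map $f$, holomorphic by Riemann's extension theorem, making the diagram
$$\begin{CD}
\Gamma @>{q}>> Z\\
@V{p}VV @VV{\nu}V\\
X @>{f}>> Y
\end{CD}$$
commute. The fibers $f^{-1}(y)=p(\rho^{-1}(y))$ are nonempty and connected.

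The relative Kawamata-Viehweg theorem \cite[Theorem 3.7]{Na} states that $R^i\rho_*\OO(K_\Gamma+H)=0$ for $i>0$ if $\rho$ is a projective map from a complex manifold and the line bundle $H$ is $\rho$-nef and $\rho$-big. Our $\rho$ is projective, being a composition of projective maps of compact spaces. For $H=-p^*K_X$ we have $2\pi c_1(H)=p^*[\omega]-q^*\beta$. This has nonnegative degree on curves contracted by $\rho$ and positive degree on the general fiber, so the theorem applies. Here $K_\Gamma+H$ is the effective $p$-exceptional divisor $G$ defined by the Jacobian of $p$. We have $q_*\OO_\Gamma=\OO_Z$, and since $X$ is smooth, $p_*\OO_\Gamma=p_*\OO_\Gamma(G)=\OO_X$ and $R^1p_*\OO_\Gamma=0$. The Leray spectral sequence gives
$$R^1\nu_*\OO_Z\hookrightarrow R^1\rho_*\OO_\Gamma\cong R^1f_*\OO_X\hookrightarrow R^1\rho_*\OO_\Gamma(G)=0.$$
By Lemma \ref{surface}, $\beta=\nu^*[\omega_Y]$ for a K\"ahler metric $\omega_Y$. Then $p^*[\alpha]=p^*f^*[\omega_Y]$, and applying $p_*$ gives $[\alpha]=f^*[\omega_Y]$. Thus $[\alpha]$ is semiample.
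\end{proof}

\section{Finite time extinction}\label{sectext}
We turn to Conjecture \ref{cext}. Let $\omega(t)$ solve \eqref{krf} with $T<\infty$, and represent the limiting class by $\alpha=\omega_0-T\,\Ric(\omega_0)$. One estimate handles both the collapsing and the noncollapsing case. It is the parabolic Schwarz lemma argument of \cite{So, TZ}, with a singular barrier as in \cite{Zh}. The computation is shortened by using the function $u$ below, familiar from \cite{ZZ}, in place of the K\"ahler potential.

\begin{lemma}\label{diam}
Let $f:X\to Y$ be a holomorphic surjection onto a compact K\"ahler space $(Y,\omega_Y)$ with $\dim Y>0$. Let $\psi:X\to[-\infty,\infty)$ be continuous, and put $P=\{\psi=-\infty\}$. Suppose that $f(P)\neq Y$, and that on $X\setminus P$ the function $\psi$ is smooth with $\alpha+\ddbar\psi\geq f^*\omega_Y$. Then $\inf_{t<T}\diam(X,\omega(t))>0$.
\end{lemma}
\begin{proof}
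Let $R=\tr{\omega(t)}{\Ric(\omega(t))}$, which is bounded below because $(\de_t-\Delta)R=|\Ric|^2\geq0$. The function
$$u(t)=\int_0^t\big(n-(T-s)R(s)\big)\,ds$$
is then bounded above. We have $\alpha+\ddbar u=\omega(t)-(T-t)\Ric(\omega(t))$, since the two sides agree at $t=0$ and $\de_t\Ric=\ddbar R$. Taking the trace gives $(\de_t-\Delta)u=\tr{\omega(t)}{\alpha}$. Writing $\tau=\tr{\omega(t)}{f^*\omega_Y}$, we get
$$(\de_t-\Delta)(u-\psi)\geq\tau\qquad\text{on }X\setminus P.$$

For a holomorphic map to a K\"ahler manifold, the parabolic Schwarz inequality \cite[Theorem 3.2.6]{SW} is the pointwise estimate
$$(\de_t-\Delta)\log\tau\leq A\tau\qquad\text{where }\tau>0,$$
with $A\geq0$ depending only on an upper bound for the bisectional curvature of the target. It applies here, because $Y$ is covered by finitely many compact sets near which $\omega_Y$ is the restriction of a K\"ahler metric on an open subset of $\CC^N$.

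So $Q=\log\tau-(A+1)(u-\psi)$, which is continuous with values in $[-\infty,\infty)$, satisfies $(\de_t-\Delta)Q\leq-\tau<0$ wherever it is finite. For each $T'<T$, its maximum on $X\times[0,T']$ is therefore attained at $t=0$. Hence
$$\tau\leq Ce^{-(A+1)\psi}\qquad\text{on }(X\setminus P)\times[0,T).$$
Choose a nonconstant smooth function $\chi$ on $Y$ with compact support in $Y_{\rm reg}\setminus f(P)$. Then $\chi\circ f$ is a fixed nonconstant function whose gradient with respect to $\omega(t)$ is bounded independently of $t$. This bounds the diameter from below.
\end{proof}

\begin{theorem}\label{ext}
Conjecture \ref{cclass} for $X$ implies Conjecture \ref{cext} for $X$.
\end{theorem}
\begin{proof}
If $[\omega_0]=\lambda c_1(X)$, Perelman's estimate \cite{ST} states that $\diam(X,\omega(t))\leq C\sqrt{T-t}$.

Conversely, suppose that the diameter tends to zero. A nef class of positive volume contains a K\"ahler current \cite[Theorem 2.12]{DP}, which may be taken to be smooth outside a proper analytic subset and to have logarithmic poles along it \cite{De}. So if $\int_X\alpha^n>0$, Lemma \ref{diam} applies with $f$ the identity and $\omega_Y$ a small multiple of $\omega_0$, a contradiction. Hence $[\alpha]$ is a collapsing class. By Conjecture \ref{cclass}, $\alpha+\ddbar\psi=f^*\omega_Y$ for a Fano fibration $f:X\to Y$ and a smooth function $\psi$. Lemma \ref{diam} now forces $Y$ to be a point. Thus $[\alpha]=0$, that is, $[\omega_0]=2\pi Tc_1(X)$.
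\end{proof}

Theorem \ref{main} follows from Lemma \ref{equiv}, Corollary \ref{two} and Theorems \ref{three} and \ref{ext}. We end with two comments on Proposition \ref{leaf}.

\begin{remark}
Noncompact leaves do occur, which is why a general point had to be chosen. Let $X$ be the blowup of $Z\times\PP^1$ along $C\times\{0\}$, where $C$ is a smooth curve in an abelian surface $Z$, and let $\sigma$ be pulled back from $Z$. Then $X\to Z$ is a conic bundle and $\sigma$ vanishes exactly at the nodes of the singular fibers. Each of these fibers contains two leaves isomorphic to $\CC$.
\end{remark}

\begin{remark}
Lemma \ref{bochner} holds in every dimension. The hypothesis $n=3$ ensures that $\ker\sigma$ has rank one wherever $\sigma\neq0$, so that uniformization applies, and that the space of leaves is a surface. The argument does not recover the results of \cite{Zh, HX} for $n\geq4$.
\end{remark}

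\end{document}
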